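\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\gag}{g_{a\gamma\gamma}}

\title{\bf Neutrinos from GRB 221009A: irreversible ALP production
and dark showers below the white dwarf bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernal, Farzan and Smirnov attributed the most energetic LHAASO photon from
GRB 221009A to axion-like particles (ALPs) made in collisions of burst neutrinos
with relic neutrinos. They needed an ALP-photon coupling
$\gag\gtrsim(2-3)\times10^{-12}$~GeV$^{-1}$, which has since been excluded.
We let the neutrinos annihilate into a light scalar that decays to ALPs, so that
the ALPs are not reabsorbed. For an $E^{-2}$ spectrum and given optical depths,
the resulting ratio of ALPs to neutrinos is the largest that any
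energy-independent interaction can give. With the inputs and criteria of the
original proposal, the photon flux can be about 200 times larger and $\gag$ can
be as small as $1.4\times10^{-13}$~GeV$^{-1}$. If the scalar also splits by
absorbing ultralight dark matter, each PeV neutrino starts a shower that ends at
a kinematic threshold. We prove that the shower gives at least one quarter of the
number of ALPs above 10~TeV allowed by energy conservation, with a spectrum that
stops at 25~TeV. For a hard neutrino spectrum, three LHAASO events can then be
obtained at an allowed coupling while TXS 0506+056 stays optically thin. At the
largest opacity we consider, one event requires only $10^{-13}$~GeV$^{-1}$, about
three times the lower limit set by the energy of the burst. As in the original
proposal, cosmological bounds are met through a varying mass, which requires a
tuned scalar potential.
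\end{abstract}

\section{Introduction}\label{sec:intro}

GRB 221009A, at redshift $z_s=0.151$, is the brightest gamma-ray burst on record,
with a prompt fluence of about $0.2$~erg~cm$^{-2}$~\cite{Konus}. Between 230~s
and 900~s after the trigger, LHAASO recorded photon-like showers from its
direction with energies beyond 10~TeV~\cite{LHAASO}. The most energetic one,
first announced at 18~TeV, is reconstructed at $17.8^{+7.4}_{-5.1}$~TeV with a
log-parabolic spectrum and at $12.2^{+3.5}_{-2.4}$~TeV with the better fitting
cutoff spectrum. Such photons are strongly absorbed by the extragalactic
background light, and with its reference model of this background the
collaboration expects only 0.015 events that energetic. A weaker infrared
background or a misidentified cosmic ray could be responsible, so the data do not
demand new physics. They do invite the question of which new physics could supply
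the event.

The most studied answer is $\gamma\to a\to\gamma$ conversion through an
axion-like particle (ALP) $a$~\cite{Galanti,Baktash,Troitsky}. It requires
$\gag\simeq(0.5-1.6)\times10^{-11}$~GeV$^{-1}$~\cite{Carenza}. A recent fit that
includes the 300~TeV Carpet-3 event~\cite{Carpet} prefers
$3\times10^{-11}$~GeV$^{-1}$~\cite{Garai}. However, the polarization of magnetic
white dwarfs now gives~\cite{MWD}
\be\label{MWD}
 \gag<1.7\times10^{-12}~{\rm GeV}^{-1}\qquad
 (95\%~{\rm C.L.},\quad m_a\lesssim2\times10^{-7}~{\rm eV}).
\ee

Making the ALPs out of neutrinos saves one conversion. Huang, Wang, Yu and
Zhou~\cite{Huang} used neutrino decay. Cosmology lets only $\nu_2$ decay
appreciably, so the ratio $R$ of the ALP flux to the $\nu_\mu$ flux at Earth is
at most of order one. Bernal, Farzan and Smirnov (BFS)~\cite{BFS} used the
annihilations $\nu\nu\to aa$ and $\nu\nu\to aa'$ on the cosmic neutrino
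background (C$\nu$B). There the crossed reactions remove ALPs faster than they
remove neutrinos. BFS found that $\gag\gtrsim(2-3)\times10^{-12}$~GeV$^{-1}$ is
needed, which corresponds to $R\simeq0.2-0.5$ at best. All of this range violates
Eq.~\eqref{MWD}.

In this paper we remove two limitations of that mechanism. The first is
reabsorption. We put a short-lived scalar between the neutrinos and the ALP, and
obtain $R$ up to 95 under the opacity condition of BFS. The second is that a PeV
neutrino yields only one or two ALPs, although it has the energy for a hundred at
10~TeV. We show that a shower on ultralight dark matter recovers a guaranteed
fraction of this number. In both cases we also derive the upper limit against
which the result should be measured.

Several ingredients are borrowed. The C$\nu$B target, the coupling to $\nu_\tau$
alone and the varying mass are taken from BFS. Annihilation on relic neutrinos
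goes back to Ref.~\cite{Weiler}, and neutrino cascades on the C$\nu$B were
studied in Refs.~\cite{Ng,Ioka}. Annihilation through a decaying intermediate
state is familiar from dark matter models~\cite{Mardon}. It is also well known
from electromagnetic cascades that a threshold makes the final spectrum
insensitive to the injected one~\cite{BS}. To our knowledge, the two scenarios
below and the bounds on their yields are new.

Section~\ref{sec:scen} defines the scenarios and gives the rates.
Section~\ref{sec:flux} derives the fluxes and arrival times.
Section~\ref{sec:bounds} treats the constraints, Section~\ref{sec:GRB} applies
the results to LHAASO and Carpet-3, and Section~\ref{sec:sum} concludes. The
appendices contain the proof of the shower bound, a mediator model, and an
estimate of the photon signal from SN 1987A.

\section{Irreversible neutrino - ALP scenarios}\label{sec:scen}

The ALP couples to photons through $(\gag/4)\,aF^{\mu\nu}\tilde F_{\mu\nu}$, and
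we take $m_a\simeq(1-2)\times10^{-7}$~eV. For conversion in the Galaxy above a
few TeV we use the expression that BFS extracted from Ref.~\cite{Carenza},
\be\label{P}
 P_{a\to\gamma}=1.5\times10^{-4}
 \left(\frac{\gag}{3\times10^{-12}~{\rm GeV}^{-1}}\right)^2 .
\ee
It equals $4.8\times10^{-5}$ at the limit~\eqref{MWD}. Another field model would
rescale our photon fluxes and those of earlier work by a common factor. The
uniform field of Ref.~\cite{Huang}, for example, gives a probability about 120
times larger.

The ALP has no direct coupling to neutrinos. Instead we introduce a scalar
$b=(b_1+ib_2)/\sqrt2$ of mass $m$, with
\be\label{L}
 {\cal L}\supset\left(\frac{b^2\,\nu_\tau^Tc\,\nu_\tau}{4\Lambda}+{\rm h.c.}\right)
 -\frac{\mu}{2}(b_1+b_2)\,a^2
 -\frac{\lambda_s}{6}\sqrt2\,{\rm Re}\,\phi\,(b_1^3+b_2^3)
 -\lambda_0|\phi|^2|b|^2 ,
\ee
where $c$ is the antisymmetric matrix on spinor indices. The field
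$\phi=\Phi e^{-i\omega t}/\sqrt2$ is ultralight dark matter of mass $\omega$ and
density $\rho=\omega^2\Phi^2$. The last term is needed in the early Universe. A
small mass splitting, say $\delta m^2\sim10^{-6}m^2$, makes $b_1$ and $b_2$
propagate independently. They have identical rates, and we call either of them
$b$. There are two cases.
\begin{itemize}
\item {\it The decay scenario}, $\lambda_s=0$. The chain is $\nu\nu\to bb\to4a$.
\item {\it The shower scenario}, $\lambda_s\ne0$. Each $b$ multiplies through
$b\,\phi\to b\,b$ until this reaction closes, and the products then decay to ALPs.
\end{itemize}

Let $w_i=|U_{\tau i}|^2$. The squared amplitude for $\nu_i\nu_j\to bb$ is
$w_iw_j\,s/\Lambda^2$, so far above threshold
$\sigma_{ij}=w_iw_j/(32\pi\Lambda^2)$. Each relic species has density
$n_0(1+z)^3$ with $n_0=56$~cm$^{-3}$. The optical depth of $\nu_i$ from redshift
$z$ is therefore $\tau_i(z)=w_i\tau(z)$, where
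\be\label{tau}
 \tau(z)=\frac{n_0}{32\pi\Lambda^2}\int_0^z\frac{(1+z')^2}{H(z')}dz'
 =\frac{n_0}{32\pi\Lambda^2H_0}\,\frac{2}{3\Omega_m}
 \left[\frac{H(z)}{H_0}-1\right].
\ee
With $\Omega_m=0.31$ and $H_0=67.7$~km~s$^{-1}$~Mpc$^{-1}$,
\be\label{taunum}
 \tau\equiv\tau(z_s)=0.50\left(\frac{1~{\rm GeV}}{\Lambda}\right)^2,\qquad
 \tau(0.33)=2.44\,\tau,\qquad \tau(1)=10\,\tau .
\ee

A $b$ of energy $E$ that absorbs a dark matter quantum has
$s=m^2+2E\omega$. It can split if $s>4m^2$, that is, if
\be\label{Ec}
 E>E_c\equiv\frac{3m^2}{2\omega}.
\ee
In the condensate the cubic vertex is $\lambda_s\Phi\cos\omega t$, so the
absorption amplitude is $\lambda_s\Phi/2$. Two-body phase space then gives the
decay and splitting rates in the cosmic frame,
\be\label{rates}
 \Gamma_d=\frac{\mu^2}{32\pi E},\qquad
 \Gamma_s=\frac{\lambda_s^2\Phi^2}{128\pi E}\,\beta,\qquad
 \beta=\sqrt{1-4m^2/s}\,.
\ee
Their ratio is $\epsilon/\beta$, with $\epsilon=4\mu^2/(\lambda_s\Phi)^2$. All
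three reactions are isotropic in their center-of-mass frames. Daughter energies
are thus uniformly distributed between their kinematic limits.

Our reference point is
\be\label{bench}
\begin{gathered}
 m=0.4~{\rm eV},\qquad \omega=9.6\times10^{-15}~{\rm eV},\qquad
 \mu=3\times10^{-7}~{\rm eV},\\
 \lambda_s=3\times10^{-13}~({\rm or}~0),\qquad \lambda_0=3\times10^{-22}.
\end{gathered}
\ee
It gives $E_c=25$~TeV. At the mean density $\rho=9.7\times10^{-12}$~eV$^4$ one
has $\Phi=0.32$~GeV and
\be\label{lengths}
 \Gamma_d^{-1}=0.18~{\rm Mpc}\,\frac{E}{25~{\rm TeV}},\qquad
 \Gamma_s^{-1}=\frac{2.7~{\rm kpc}}{\beta}\,\frac{E}{10~{\rm PeV}},\qquad
 \epsilon=4\times10^{-5}.
\ee
These lengths are far below the comoving distance of the burst, $\chi=643$~Mpc.
They are also far below the mean free path of $b$ in the C$\nu$B, which is at
least tens of Mpc for the values of $\tau$ used here. We therefore treat showers
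and decays as local, and let every $b$ above $E_c$ split before it decays. The
neglected effects are at most of order one percent, even in voids with a tenth of
the mean density.

An ALP can scatter on a relic neutrino only through a virtual $b$ and with an
additional particle in the final state. This costs a factor of order
$\mu^2/(16\pi^2m^2)<10^{-14}$, so the conversion is irreversible. Since $m$
exceeds the neutrino masses, relic neutrinos can neither decay nor annihilate
into $b$, and the C$\nu$B keeps its standard composition.

\section{Fluxes of ALPs and neutrinos}\label{sec:flux}

We write $F$ for time-integrated fluxes and add neutrinos to antineutrinos.
Particles are labeled by the energy they would have today. Let $F_0(E)$ be the
flux of each mass eigenstate that would arrive in the absence of new
interactions, taken to be equal for the three states as in Ref.~\cite{BFS}.
No neutrinos are regenerated, so
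\be\label{Fnu}
 F_{\nu_\mu}(E)=F_0(E)\sum_i|U_{\mu i}|^2e^{-\tau_i}.
\ee
The flux absorbed on the way is $F_0\sum_i(1-e^{-\tau_i})=R\,F_{\nu_\mu}$, where
\be\label{R}
 R=\frac{\sum_i\left(1-e^{-\tau_i}\right)}{\sum_i|U_{\mu i}|^2e^{-\tau_i}}
 \simeq\frac{6\,(3-q-q^2-q^3)}{q+2q^2+3q^3},\qquad q=e^{-\tau/6}.
\ee
The second form uses $|U_{\mu i}|^2\simeq w_i\simeq(1/6,1/3,1/2)$, which we adopt
for all numerical values.

\subsection{The decay scenario}

An absorbed neutrino of energy $E'$ gives scalars with spectrum $2/E'$. Each
scalar of energy $E_b$ gives ALPs with spectrum $2/E_b$. Hence
\be
 \frac{dN_a}{dE}=\int_E^{E'}\frac{2}{E'}\,\frac{2}{E_b}\,dE_b
 =\frac{4}{E'}\ln\frac{E'}{E}.
\ee
This depends only on energy fractions, so the redshift of the collision drops
out. For $F_0\propto E^{-\kappa}$, and well below the end of the spectrum, the
integral $\int_1^\infty y^{-\kappa-1}\ln y\,dy=\kappa^{-2}$ gives
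\be\label{Fa}
 \boxed{\;F_a(E)=\frac{4}{\kappa^2}\,R\,F_{\nu_\mu}(E).\;}
\ee
For $\kappa=2$ the flux ratio is just $R$. It grows as $\tau$ at small optical
depth and exponentially at large optical depth.

For $\kappa=2$ this result is optimal. Consider any set of reactions on cosmic
backgrounds whose rates and energy-sharing distributions do not depend on the
projectile energy, with the same $\tau_i$ and with arbitrary regeneration. Let
$K_i(x)\,dx$ be the mean number of ALPs that arrive with a fraction $x$ of the
energy of an emitted $\nu_i$. Then
\be
 F_a(E)=\sum_i\int_0^1\frac{dx}{x}K_i(x)F_0(E/x)
 =F_0(E)\sum_i\int_0^1xK_i(x)\,dx .
\ee
The last integral is the mean energy fraction carried by ALPs. The targets add a
negligible energy, and a neutrino that never interacts gives no ALPs, so the
integral cannot exceed $1-e^{-\tau_i}$. Regeneration can only add to the flux in
Eq.~\eqref{Fnu}. It follows that
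\be\label{opt}
 F_a/F_{\nu_\mu}\le R
\ee
throughout this class, which includes the contact interactions of BFS.
Equation~\eqref{Fa} attains the bound.

\subsection{The shower scenario}

To go further, the interaction must contain an energy scale. The only general
limit is then energy conservation. If the absorbed neutrinos carry an energy
fluence $W_{\rm abs}$, then
\be\label{ceiling}
 \int_{E_0}^\infty F_a\,dE\le\frac{W_{\rm abs}}{E_0}.
\ee
We set $E_0=10$~TeV and show that the shower comes within a factor of about four
of this limit.

Measure local energies in units of $E_c$. A parent of energy $u>1$ has
$s=m^2(1+3u)$. A daughter with energy fraction $x$ and transverse momentum $p_T$
satisfies $s=(m^2+p_T^2)/[x(1-x)]$. The allowed daughter energies $v=xu$ are
therefore those for which
\be\label{kin}
 \frac1v+\frac1{u-v}\le3+\frac1u .
\ee
Since $1/(u-v)>1/u$, every daughter has $v>1/3$. No energy leaks into soft
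particles: the shower stops after finitely many steps, with all of its energy in
scalars between $E_c/3$ and $E_c$. After their decay, the local ALP spectrum is
flat below $E_c/3$ and vanishes above $E_c$.

In Appendix~\ref{app:shower} we prove the following statement for $E_c=25$~TeV.
Let a $b$ be produced at any redshift $z\le z_s$ with present-day energy
\be
 E_b>E_1\equiv\frac{1+\sqrt3}{2}\,E_c\simeq34~{\rm TeV}.
\ee
Then on average it yields at least $E_b/(4E_0)$ ALPs that arrive with energies
between $E_0$ and $E_c$.

A neutrino of energy $E>E_1$ puts a mean energy
$\int_{E_1}^E(2E_b/E)\,dE_b=E(1-E_1^2/E^2)$ into such scalars. For an arbitrary
neutrino spectrum we thus obtain
\be\label{shower}
 \boxed{\;\int_{E_0}^{E_c}F_a\,dE\ \ge\ \frac{R\,W_\mu}{4E_0},\qquad
 W_\mu=\int_{E_1}^\infty E\,F_{\nu_\mu}(E)
 \left(1-\frac{E_1^2}{E^2}\right)dE .\;}
\ee
If most of the neutrino energy lies well above $E_1$, then
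$RW_\mu\simeq W_{\rm abs}$, and Eq.~\eqref{shower} is one quarter of the
limit~\eqref{ceiling}. A 10~PeV neutrino gives about 250 or more ALPs between
10 and 25~TeV.

\subsection{Arrival times}\label{sec:time}

Scattering on the C$\nu$B delays a transient signal~\cite{echo}. Here the delay
can be bounded event by event. Let $\hat n$ be the direction of the primary
neutrino, and define $p^-=E-\vec p\cdot\hat n$. This quantity is non-negative for
every particle and is conserved in every reaction.

The primary has negligible $p^-$. The relic target brings at most about
$m_3\simeq0.05$~eV, for hierarchical masses. The shower absorbs fewer than
$3E_\nu/E_c$ quanta of energy $\omega$, whose contribution is negligible. Every
descendant therefore has $p^-\le m_3$. Each ancestor of a photon of energy
$E_\gamma$ has at least that energy, so its velocity along $\hat n$ satisfies
$1-v_n=p^-/E\le m_3/E_\gamma$. The comoving displacement along $\hat n$ is at
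most $\chi$. Integrating over conformal time gives
\be\label{delay}
 \Delta t\le\chi\,\frac{m_3}{E_\gamma}=330~{\rm s}\ \frac{10~{\rm TeV}}{E_\gamma}.
\ee
The deflection is at most $\sqrt{2m_3/E_\gamma}\simeq10^{-7}$, far below the
opening angle of the jet. Neutrinos emitted during the main prompt phase,
220--550~s after the trigger~\cite{LHAASO}, therefore deliver all their photons
above 10~TeV by 880~s. This matches the interval in which LHAASO saw its events.

\section{Bounds on the scenarios}\label{sec:bounds}

\subsection{Bounds from IceCube}

IceCube saw no neutrinos from the burst. Its limits on $E^2F_{\nu_\mu}$ at
100~TeV are slightly below $4\times10^{-2}$~GeV~cm$^{-2}$ for both $\kappa=2$ and
$\kappa=3/2$~\cite{IceCube}. We take the arriving flux to be
\be\label{IC}
 E^2F_{\nu_\mu}=C\left(\frac{E}{100~{\rm TeV}}\right)^{2-\kappa},\qquad
 C=3\times10^{-2}~{\rm GeV\,cm}^{-2},
\ee
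up to $E_{\max}=10$~PeV, and zero beyond. For $\kappa=2$ this is the
normalization used by BFS. The integral in Eq.~\eqref{shower} becomes
\be\label{W}
 \frac{W_\mu}{C}\simeq
 \begin{cases}
 \ln(E_{\max}/E_1)-\tfrac12=5.18, & \kappa=2,\\[2pt]
 20-\tfrac83\sqrt{E_1/100~{\rm TeV}}=18.4, & \kappa=3/2 .
 \end{cases}
\ee

The detection of TXS 0506+056 at $z=0.33$~\cite{TXS} limits the opacity, to an
extent that depends on the unknown luminosity of that source. BFS discard
parameters with $\tau_1(0.33)>5$, and also display the stricter condition
$\tau_3(0.33)<5$. By Eq.~\eqref{taunum}, these conditions admit $\tau=12$ and
$\tau=4$, respectively. Both values call for much brighter neutrino sources than
are usually assumed. The first is extreme, since only $10^{-3}$ of the $\nu_\mu$
flux of the blazar survives. We therefore also consider $\tau=0.8$, for which all
$\tau_i(0.33)<1$, and $\tau=0.2$, for which all three states are optically thin
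out to $z=1$.

\subsection{Cosmological and supernova bounds}\label{sec:cosmo}

With $\Lambda\sim1$~GeV, a light $b$ would thermalize before nucleosynthesis and
would spoil the free streaming of neutrinos. The last term of Eq.~\eqref{L}
prevents this, in the way BFS proposed for their scalar $a'$. It gives
\be
 m_{\rm eff}^2=m^2\left[1+\xi(1+z)^3\right],\qquad
 \xi=\frac{\lambda_0\Phi^2}{2m^2}\bigg|_{z=0}=10^{-4}.
\ee
The neutrino temperature is $T_\nu=T_0(1+z)$, with $T_0=1.68\times10^{-4}$~eV.
The ratio $m_{\rm eff}/T_\nu$ is smallest when $\xi(1+z)^3=2$, so
\be
 \frac{m_{\rm eff}}{T_\nu}\ge\sqrt3\,\frac{m}{T_0}
 \left(\frac\xi2\right)^{1/3}\simeq150 .
\ee
This holds once $H<\omega$, that is, below $T\simeq5$~MeV. At earlier times
$m_{\rm eff}\gtrsim10$~TeV, and we assume a reheating temperature below 100~GeV.
Then $b$ is never produced thermally, and neither are its decay products. Today
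the same term changes $E_c$ by less than $1\%$ wherever the density is below 100
times the mean, which is true in at least $99\%$ of the volume.

These statements hold at tree level. Radiative corrections to the scalar
potential are large when $\Phi$ is large, and they have to be canceled by tuning.
The varying masses of Ref.~\cite{BFS} have the same requirement, and we do not
improve on it.

In a supernova core, $b_1$ and $b_2$ are trapped together with $\nu_\tau$. At
equal temperatures, two real scalars take a fraction
$(16/7)/(6+16/7)\simeq0.28$ of the luminosity. The $aa'$ scenario of BFS also has
two trapped scalars, and a loss of this size lies within the factor of two
uncertainty in the energy of SN 1987A. Freely escaping particles are rarely made.
At $T\simeq30$~MeV, the decay $b\to aa$ has the rate $\Gamma_d$ of
Eq.~\eqref{rates}, and $bb\to b\phi$ has a rate of order
$n_b\lambda_s^2/(16\pi s)$. Both are below $10^{-5}$~s$^{-1}$, against a cooling
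rate of $0.1$~s$^{-1}$.

The escaping scalars decay about $0.1$~pc from the star, and the resulting ALPs
can convert in the Galaxy. The absence of $\gamma$ rays from SN 1987A is our
reason for taking $m_a\gtrsim10^{-7}$~eV; see Appendix~\ref{app:SN}.

\section{\boldmath Very high energy $\gamma$ rays from GRB 221009A}\label{sec:GRB}

\subsection{LHAASO}

We first compare with BFS on their own terms. They take $\kappa=2$, spread the
flux~\eqref{IC} over three hours, and require that one event in 2000~s be allowed
at 95\% C.L. This gives the condition
$F_\gamma/F_{\nu_\mu}>3.3\times10^{-5}$~\cite{BFS}. In the decay scenario
$F_\gamma/F_{\nu_\mu}=P_{a\to\gamma}R$, so the condition reads
\be\label{gmin}
 \gag>g_{\min}=3\times10^{-12}~{\rm GeV}^{-1}\sqrt{\frac{0.22}{R}}\,.
\ee
The values are listed in Table~\ref{tab}. The white dwarf bound is already met at
$\tau=0.8$. The two opacity conditions of BFS allow
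$4.8\times10^{-13}$~GeV$^{-1}$ and $1.4\times10^{-13}$~GeV$^{-1}$. In the second
case the photon flux at fixed coupling is about 200 to 400 times theirs. By
Eq.~\eqref{opt}, no energy-independent interaction with the same optical depths
does better.

\begin{table}[t]
\centering
\begin{tabular}{l|cccc}
 $\tau$ & 0.2 & 0.8 & 4 & 12\\ \hline
 $\Lambda$ [GeV] & 1.6 & 0.79 & 0.35 & 0.20\\
 $\tau_1(0.33)$ & 0.08 & 0.33 & 1.6 & 4.9\\
 $\tau_3(0.33)$ & 0.24 & 0.98 & 4.9 & 15\\
 $R$ & 0.208 & 0.935 & 8.66 & 95.1\\
 $g_{\min}$, criterion of BFS & 3.1 & 1.5 & 0.48 & 0.14\\ \hline
 $N$, decay, $\kappa=2$ & 0.09 & 0.41 & 3.8 & 41\\
 $N$, shower, $\kappa=2$ (lower bound) & 0.19 & 0.87 & 8.1 & 88\\
 $N$, shower, $\kappa=3/2$ (lower bound) & 0.69 & 3.1 & 28 & 310\\
 $\gag$ ensuring $N\ge1$, shower, $\kappa=3/2$ & 2.1 & 0.97 & 0.32 & 0.096\\
 Emitted $\nu$ energy / prompt energy, $\kappa=3/2$ & 0.016 & 0.020 & 0.06 & 0.48
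\end{tabular}
\caption{Results for four optical depths. Couplings are in units of
$10^{-12}$~GeV$^{-1}$. The event numbers $N$ refer to 10--25~TeV, to the
flux~\eqref{IC} and to $\gag=1.7\times10^{-12}$~GeV$^{-1}$. They scale as
$C\gag^2$. Entries much larger than one mean that a smaller coupling or neutrino
flux is called for.}
\label{tab}
\end{table}

This criterion corresponds to only 0.05 expected events, so we now ask for one
full event. By Eq.~\eqref{delay}, all photons from prompt neutrinos arrive while
the burst is being observed. With the effective area $A=0.5$~km$^2$ used by BFS,
define
\be
 N_0=\frac{A\,P_{a\to\gamma}\,C}{E_0}
 =0.72\left(\frac{\gag}{1.7\times10^{-12}~{\rm GeV}^{-1}}\right)^2 .
\ee
Equations~\eqref{Fa} and~\eqref{shower} give the expected numbers of events
between 10 and 25~TeV:
\be\label{N}
 N_{\rm decay}=0.6\,R\,N_0\quad(\kappa=2),\qquad
 N_{\rm shower}\ge\frac{W_\mu}{4C}\,R\,N_0 .
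\ee
Counting the whole fluence gains a factor of 5.4 over the three-hour average.
This gain is not specific to our scenarios. Applied to the values
$R\simeq0.2-0.5$ of BFS, it gives $N\simeq0.1-0.2$ at the limit~\eqref{MWD}, and
the lower half of Table~\ref{tab} should be compared with these numbers.

The shower does not need an opaque Universe. With $\kappa=3/2$ and $\tau=0.8$ it
gives at least 3.1 events at the limit~\eqref{MWD}. Half of the $\nu_\mu$ flux of
TXS 0506+056 then survives, and the burst has to put only $2\%$ as much energy
into neutrinos as into prompt photons.

The shower also has a more suitable spectrum. An $E^{-2}$ photon flux, as found
by BFS and in our decay scenario, places at least $40\%$ of its events above
10~TeV beyond 25~TeV, where LHAASO reported none. It can account for one or two
events but not for many. The shower spectrum ends at $E_c$, apart from premature
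decays, whose share is of order $\epsilon$, and the rare showers that end inside
halos. The position of this endpoint is an input, but it is the same in the local
frame for all sources, which makes it testable.

Little room remains for further improvement. Suppose the burst emits no more
energy in high-energy neutrinos than in prompt photons, so that
$W_{\rm abs}\le0.2$~erg~cm$^{-2}=125$~GeV~cm$^{-2}$. For any mechanism that turns
these neutrinos into ALPs, Eqs.~\eqref{P} and~\eqref{ceiling} give
$N\le AP_{a\to\gamma}W_{\rm abs}/E_0$. One event then requires
\be\label{floor}
 \gag\ge3.1\times10^{-14}~{\rm GeV}^{-1}.
\ee
The shower with $\kappa=3/2$ and $\tau=12$ respects this energy budget and gives
one event at $9.6\times10^{-14}$~GeV$^{-1}$.

\subsection{Carpet-3}

If it came from the burst, the 300~TeV event implies a fluence of
$(1.1\pm0.9)\times10^{-3}$~erg~cm$^{-2}$ above 100~TeV~\cite{Carpet}. Our
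scenarios do not explain it. BFS reached the same conclusion for their models
from the opacity towards TXS 0506+056. With Eq.~\eqref{MWD}, the conclusion no
longer depends on the neutrino interaction. For the conversion
probability~\eqref{P} and the energy budget above, the photon fluence is at most
$P_{a\to\gamma}W_{\rm abs}\le10^{-5}$~erg~cm$^{-2}$. This is below $1\%$ of the
fluence that corresponds to one event.

\section{Summary and outlook}\label{sec:sum}

The photon flux in earlier C$\nu$B scenarios was limited by the reabsorption of
ALPs and by their low multiplicity. Annihilation into a decaying scalar removes
the first limitation and gives the flux~\eqref{Fa}, which for an $E^{-2}$
spectrum is optimal among energy-independent interactions. Under the assumptions
of BFS, it lowers the required coupling from $(2-3)\times10^{-12}$ to
$1.4\times10^{-13}$~GeV$^{-1}$. A shower on ultralight dark matter removes the
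second limitation. Its yield obeys Eq.~\eqref{shower} for every neutrino
spectrum, and its photons arrive within the observed time interval. It can supply
the LHAASO event at an allowed coupling without hiding distant neutrino sources.

The flux relations follow from the rates of Section~\ref{sec:scen} with
percent-level corrections. The event numbers also depend on the Galactic field,
on approximate mixing parameters, on a constant effective area, and on a neutrino
flux close to the IceCube limit. We have not fitted the LHAASO data, and our
supernova checks are estimates. The main theoretical cost is the tuned scalar
potential. Equation~\eqref{kin} and the shower bound do not depend on how $b$ is
produced, so they would carry over to a neutrino coupling that needs no varying
mass.

\appendix

\section{Evolution of the shower}\label{app:shower}

For a shower at redshift $z\le z_s$, an ALP arrives above $E_0$ if its local
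energy, in units of $E_c$, exceeds
\be
 v_0=(1+z)E_0/E_c\in[0.4,\,0.4604].
\ee
Let $n(u)$ be the mean number of such ALPs descending from a $b$ of local energy
$u$. Let $[v_-,v_+]$ be the interval defined by Eq.~\eqref{kin}, so that
$v_-+v_+=u$ and $v_->1/3$. Since daughter energies are uniform,
\be\label{rec}
 n(u)=\begin{cases}
 2\max(0,\,1-v_0/u), & u\le1,\\[4pt]
 \displaystyle\frac{2}{v_+-v_-}\int_{v_-}^{v_+}n(v)\,dv, & u>1 .
 \end{cases}
\ee
Setting $v=1$ in Eq.~\eqref{kin} shows that this value is allowed exactly when
$u(u-1)\ge1/2$, that is, when $u\ge u_1=(1+\sqrt3)/2$. We have to show that
\be\label{claim}
 D(u)\equiv v_0\,n(u)-u/4\ge0\qquad{\rm for}\quad u>u_1 .
\ee
This implies the statement in the text, because $u/v_0=E_b/E_0$ and $E_b>E_1$
ensures $u>u_1$.

{\it Parents near threshold.} For $1<u\le u_1$, both daughters have $v\le1$ and
decay. Equations~\eqref{rec} and~\eqref{kin} give $n(u)\ge4-2v_0(3+1/u)$. With
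$r=1/u$,
\be
 \frac{v_0\,n(u)}{u}\ge2v_0r\,(2-3v_0-v_0r).
\ee
The right side is concave in $v_0$ and in $r$ separately, so its minimum over the
allowed rectangle lies at a corner. At $r=1$ it equals $0.320$ for $v_0=0.4$ and
$0.1459$ for $v_0=0.4604$. At $r=1/u_1$ the values are $0.297$ and $0.190$. Hence
\be\label{near}
 D(u)\ge-0.105\,u\qquad{\rm for}\quad1<u\le u_1 .
\ee

{\it Parents above $u_1$.} Now $v_+>1$. The value $v=0.4$ satisfies
Eq.~\eqref{kin} whenever $u(u-0.4)\ge0.8$, which holds for $u>u_1$. Thus
$1/3<v_-\le0.4\le v_0$. The daughters below threshold contribute
\be\label{below}
 \int_{v_-}^1D\,dv=h(v_0)-\frac{1-v_-^2}{8},\qquad
 h(v_0)=2v_0(1-v_0+v_0\ln v_0).
\ee
The derivative $h'=2(1-v_0+2v_0\ln v_0)$ is convex and is negative at both ends
of the range of $v_0$. So $h$ decreases, and $h\ge h(0.4604)>0.168$. The
integral~\eqref{below} therefore exceeds $0.168-1/9>0.056$. By Eq.~\eqref{near},
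the daughters just above threshold contribute
\be
 \int_1^{\min(v_+,u_1)}D\,dv\ge-0.105\,\frac{u_1^2-1}{2}>-0.046 .
\ee
The sum of these two contributions is positive.

{\it Induction.} Because $v_-+v_+=u$, the function $D$ obeys the same integral
equation as $n$ for $u>1$. The only remaining contribution to that integral comes
from daughters with $u_1<v\le v_+<u-1/3$. There are none if $u\le u_1+1/3$, so
Eq.~\eqref{claim} holds in that range. If it holds up to $u_1+k/3$, the remaining
contribution is non-negative for all $u\le u_1+(k+1)/3$, and it holds there as
well. This proves Eq.~\eqref{claim}.

\section{A mediator for the neutrino coupling}\label{app:UV}

As in the second model of BFS, the contact term can come from a complex scalar
$S$ of mass $M$:
\be
 -{\cal L}\supset M^2|S|^2+\left(\frac y2\,S\,\nu_\tau^Tc\,\nu_\tau
 +\frac{\mu_S}{2}\,S^*b^2+{\rm h.c.}\right),\qquad
 \frac1\Lambda=\frac{y\,\mu_S}{M^2}.
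\ee
The coupling $y$ arises from the mixing of $S$ with an electroweak
triplet~\cite{BFS}. We assign tau lepton numbers $-2$ to $S$ and $-1$ to $b$.
This forbids $Sa^2$ and couplings to $\nu_e$ and $\nu_\mu$. In the scalar sector
the symmetry is broken only by the small parameters $\mu$, $\lambda_s$ and
$\delta m^2$.

For $M=50$~MeV and $\mu_S=80$~MeV, the columns of Table~\ref{tab} correspond to
$y=0.02-0.15$. This is below the laboratory limits on a scalar coupled to
$\nu_\tau$, which are a few tenths~\cite{Blinov,Brdar}. The scalar $S$ decays to
neutrinos before nucleosynthesis. Neutrinos up to $E_{\max}$ have
$\sqrt s\le34$~MeV, below the resonance. The propagator changes the cross section
by less than $1\%$ below 100~TeV. At PeV energies it increases the absorption,
which adds ALPs and removes IceCube events, so our results are conservative.
Elastic scattering through $S$ is suppressed relative to annihilation by a factor
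of order $y^2s/\mu_S^2<10^{-2}$.

The cubic terms must be accompanied by positive quartic ones. Let
$\lambda_4(b_1^2+b_2^2)^2/24$ be the quartic term left after $S$ is integrated
out. The polynomial
$m_{\rm eff}^2b_k^2/2\pm\lambda_s\Phi\,b_k^3/6+\lambda_4b_k^4/24$ is non-negative
if $\lambda_s^2\Phi^2\le3\lambda_4m_{\rm eff}^2$. This holds at every dark matter
density if $2\lambda_s^2\le3\lambda_4\lambda_0$, which at the point~\eqref{bench}
means $\lambda_4\ge2\times10^{-4}$. We also take $\lambda_4\lesssim0.1$, so that
splittings into four scalars, suppressed by $(\lambda_4/16\pi^2)^2$, are
negligible. An ALP quartic coupling of order $\mu^2/m^2$ stabilizes the $a$
direction.

\section{ALP-photon conversion for SN 1987A}\label{app:SN}

This appendix gives an order-of-magnitude estimate. If $28\%$ of
$3\times10^{53}$~erg ends up in ALPs of about 10~MeV, their fluence at 50~kpc is
$2\times10^{10}$~cm$^{-2}$. Conversion requires a momentum transfer
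$k=m_a^2/2E$, which is $80$~pc$^{-1}$ for $m_a=10^{-7}$~eV. The regular Galactic
field then gives a probability of order $(\gag B/k)^2\lesssim10^{-13}$.

The turbulent field gives $P_{a\to\gamma}\simeq\gag^2L\,{\cal S}(k)/4$, where $L$
is the path length and ${\cal S}$ is the power spectrum of the transverse field
along the path~\cite{Fourier}. Take a spectrum that is flat below $k_0$ and
equals $0.4\pi(B_\perp^2/k_0)(k/k_0)^{-5/3}$ above it. With $B_\perp=3~\mu$G,
$k_0=2\pi/(100~{\rm pc})$ and $L=2$~kpc, the photon fluence is
\be
 \sim0.1~{\rm cm}^{-2}\left(\frac{\gag}{10^{-12}~{\rm GeV}^{-1}}\right)^2
 \left(\frac{10^{-7}~{\rm eV}}{m_a}\right)^{10/3}.
\ee
The limit from the Solar Maximum Mission is about
$0.5$~cm$^{-2}$~\cite{Chupp}. At $m_a=2\times10^{-7}$~eV, the estimate lies at
least an order of magnitude below this limit for every coupling allowed by
Eq.~\eqref{MWD}. At $m_a=10^{-7}$~eV, the same is true for
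$\gag\lesssim6\times10^{-13}$~GeV$^{-1}$.

\begin{thebibliography}{99}
\bibitem{Konus} D.~Frederiks et al., Astrophys. J. Lett. {\bf 949} (2023) L7.
\bibitem{LHAASO} LHAASO Collaboration, {\it Very high energy gamma-ray emission
beyond 10 TeV from GRB 221009A}, arXiv:2310.08845.
\bibitem{Galanti} G.~Galanti, M.~Roncadelli and F.~Tavecchio, arXiv:2210.05659.
\bibitem{Baktash} A.~Baktash, D.~Horns and M.~Meyer, arXiv:2210.07172.
\bibitem{Troitsky} S.~V.~Troitsky, JETP Lett. {\bf 116} (2022) 767,
arXiv:2210.09250.
\bibitem{Carenza} P.~Carenza and M.~C.~D.~Marsh, {\it On ALP scenarios and GRB
221009A}, arXiv:2211.02010.
\bibitem{Carpet} D.~D.~Dzhappuev et al. (Carpet-3), arXiv:2502.02425.
\bibitem{Garai} R.~S.~Garai, T.~Kumar and S.~Roy, arXiv:2611.11983.
\bibitem{MWD} J.~N.~Benabou et al., {\it Search for axions in magnetic white
dwarf polarization at Lick and Keck Observatories}, arXiv:2504.12377.
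\bibitem{Huang} J.~Huang, Y.~Wang, B.~Yu and S.~Zhou, JCAP {\bf 04} (2023) 056,
arXiv:2212.03477.
\bibitem{BFS} N.~Bernal, Y.~Farzan and A.~Yu.~Smirnov, {\it Neutrinos from GRB
221009A: producing ALPs and explaining LHAASO anomalous $\gamma$ event},
arXiv:2307.10382.
\bibitem{Weiler} T.~J.~Weiler, Phys. Rev. Lett. {\bf 49} (1982) 234.
\bibitem{Ng} K.~C.~Y.~Ng and J.~F.~Beacom, arXiv:1404.2288.
\bibitem{Ioka} K.~Ioka and K.~Murase, arXiv:1404.2279.
\bibitem{Mardon} J.~Mardon, Y.~Nomura, D.~Stolarski and J.~Thaler,
arXiv:0901.2926.
\bibitem{BS} V.~S.~Berezinsky and A.~Yu.~Smirnov, Astrophys. Space Sci. {\bf 32}
(1975) 461.
\bibitem{echo} K.~Murase and I.~M.~Shoemaker, arXiv:1903.08607.
\bibitem{IceCube} R.~Abbasi et al. (IceCube), arXiv:2302.05459; IceCube
Collaboration, GCN Circular 32665.
\bibitem{TXS} M.~G.~Aartsen et al. (IceCube), Science {\bf 361} (2018) 147,
arXiv:1807.08794.
\bibitem{Blinov} N.~Blinov, K.~J.~Kelly, G.~Krnjaic and S.~D.~McDermott,
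arXiv:1905.02727.
\bibitem{Brdar} V.~Brdar, M.~Lindner, S.~Vogl and X.-J.~Xu, arXiv:2003.05339.
\bibitem{Fourier} M.~C.~D.~Marsh, J.~H.~Matthews, C.~Reynolds and P.~Carenza,
Phys. Rev. D {\bf 105} (2022) 016013, arXiv:2107.08040.
\bibitem{Chupp} E.~L.~Chupp, W.~T.~Vestrand and C.~Reppin, Phys. Rev. Lett.
{\bf 62} (1989) 505.
\end{thebibliography}

\end{document}
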